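\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\intt}{\int_{\mathbb{T}^3}}
\newcommand{\Hs}{\mathbb{H}^m_\sigma}
\newcommand{\e}{\varepsilon}
\title{On the characteristic polynomial of the deformation tensor and
Chae's a priori estimates for the 3D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chae's two-sided estimate of the $L^2$ norm of
vorticity by the middle eigenvalue of the deformation tensor, for the 3D
incompressible Euler equations. We integrate $\det(\mu I-\nabla v)$ over the
periodic box and choose the number $\mu$ to be the growth rate that is to be
established. The estimate then reduces to the inequality of arithmetic and
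geometric means. The proof uses neither an evolution law nor an $L^2$ identity
for the deformation tensor, and it improves the constant $1/2$ in the estimate
to $2/3$. Chae's equation for the eigenvalues follows as a corollary. We also
sharpen his decay estimate for a ratio of eigenvalues.
\end{abstract}

\section{Introduction}

The motion of an ideal incompressible fluid in a periodic box $\T$ is governed
by the Euler equations
\begin{gather}
\frac{\partial v}{\partial t}+(v\cdot\nabla)v=-\nabla p, \label{e1}\\
\operatorname{div}v=0, \label{e2}\\
v(x,0)=v_0(x), \label{e3}
\end{gather}
for the velocity $v=(v_1,v_2,v_3)$ and the pressure $p$. We fix $m>5/2$ and
write $\Hs$ for the space of divergence free vector fields with components in
the Sobolev space $H^m(\T)$. Every $v_0\in\Hs$ generates a unique local
solution $v\in C([0,T);\Hs)$ (\cite{kat,tem}), and the word \emph{solution}
will always refer to this class. By the Sobolev embedding, $\nabla v$ is
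continuous in $(x,t)$.

Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the eigenvalues of the deformation
tensor $S$, the symmetric part of $\nabla v$. Pointwise, the stretching rate of
the vorticity $\omega=\operatorname{curl}v$ can be as large as $\lambda_1$.
Chae (\cite[Theorem 2.2]{cha}) proved that the growth and the decay of
$\|\omega\|_{L^2}$ are nevertheless controlled by $\lambda_2$ alone. For the
Navier--Stokes equations, regularity criteria in terms of the positive part of
$\lambda_2$ had been found earlier by Neustupa and Penel (\cite{np1,np2}), and
were obtained independently by Miller (\cite{mil1}); see the survey
\cite{mil2}.

The proofs in \cite{cha} and \cite{mil1} transfer the problem from $\omega$ to
$S$. They first establish
\begin{equation}\label{bet}
\intt|\omega|^2dx=2\intt|S|^2dx,\qquad
\intt\omega\cdot S\omega\,dx=-4\intt\det S\,dx ,
\end{equation}
where $|S|^2=\lambda_1^2+\lambda_2^2+\lambda_3^2$. For the second identity they
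compare the enstrophy balance with another balance law, for $\nabla v$ in
\cite{cha} and for $S$ in \cite{mil1}. They then estimate $\det S$ in terms of
$\lambda_2$ and $|S|^2$, and return to $\omega$ by the first identity. The
relations (\ref{bet}) are in fact kinematic. They go back to Townsend and
Betchov (\cite{tow,bet}), and the shortest earlier route that we know derives
them by writing $\operatorname{tr}(\nabla v)^2$ and
$\operatorname{tr}(\nabla v)^3$ as divergences (see \cite{car}).

Our proof does not make this transfer. We keep the characteristic polynomial of
$S$ in factored form and evaluate it at the proposed growth rate $\mu$. Its
three factors have arithmetic mean $\mu$, and the estimate follows because
their product is at most $\mu^3$. The tools are classical. That the integral of
a Jacobian is unaffected by a periodic perturbation is the null Lagrangian
property of minors (see \cite{bal}). The volume of a perturbed identity map is
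treated as a polynomial in a parameter in Milnor's proof of the hairy ball
theorem (\cite{mln}), and a Jacobian is bounded by a trace in Gromov's proof of
the isoperimetric inequality (\cite{gro}). We have not seen them combined in
this way to estimate vortex stretching.

Section 2 contains the proof, which relies on none of the works just cited.
Section 3 treats the initial data for which $\lambda_2$ has a fixed sign.

\section{The characteristic polynomial and the growth of vorticity}

Set $V_{ij}=\partial v_j/\partial x_i$, and split $V=S+A$ into its symmetric
and skewsymmetric parts, so that $A_{ij}=\frac12\sum_k\e_{ijk}\omega_k$. By
(\ref{e2}) the eigenvalues $\lambda_1\ge\lambda_2\ge\lambda_3$ of $S$ have sum
zero. We begin with a form of the enstrophy balance that contains a free
parameter.

\begin{theorem}\label{t1}
Let $v$ be a solution of (\ref{e1})--(\ref{e3}). At each time, and for every
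$\mu\in\mathbb R$,
\begin{equation}\label{id}
\frac12\frac{d}{dt}\|\omega\|_{L^2}^2=\mu\|\omega\|_{L^2}^2
+4\intt\left[(\mu-\lambda_1)(\mu-\lambda_2)(\mu-\lambda_3)-\mu^3\right]dx .
\end{equation}
\end{theorem}
{\bf Proof.} The curl of (\ref{e1}) is
$\partial_t\omega+(v\cdot\nabla)\omega=(\omega\cdot\nabla)v$, and each term
belongs to $C([0,T);L^2)$. Pairing with $\omega$ gives the usual balance
\begin{equation}\label{ens}
\frac12\frac{d}{dt}\|\omega\|_{L^2}^2=\intt\omega\cdot S\omega\,dx .
\end{equation}
At a given point choose a positively oriented orthonormal eigenbasis of $S$. In
this basis, with $a_i=\mu-\lambda_i$ and $w=\omega/2$,
\begin{equation}\label{det}
\det(\mu I-V)=
\begin{vmatrix} a_1&-w_3&w_2\\ w_3&a_2&-w_1\\ -w_2&w_1&a_3\end{vmatrix}
=a_1a_2a_3+\frac14\left(\mu|\omega|^2-\omega\cdot S\omega\right),
\end{equation}
since the determinant expands to $a_1a_2a_3+\sum_ia_iw_i^2$. On the other hand,
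\begin{equation}\label{vol}
\intt\det(\mu I-V)\,dx
=\intt\bigwedge_{j=1}^3(\mu\,dx_j-dv_j)=\intt\mu^3dx .
\end{equation}
Indeed, each term of the wedge product other than
$\mu^3dx_1\wedge dx_2\wedge dx_3$ has the form $dv_j\wedge\gamma=d(v_j\gamma)$
with $\gamma$ closed, and so has integral zero. This proves (\ref{vol}) for
smooth $v$, and hence for $v\in C^1$ by mollification. Integrating (\ref{det})
and using (\ref{ens}) and (\ref{vol}), we obtain (\ref{id}). $\square$

\medskip
The next theorem is the main estimate. We write
$\lambda_2^+=\max\{\lambda_2,0\}$ and $\lambda_2^-=\min\{\lambda_2,0\}$.

\begin{theorem}\label{t2}
Let $v\in C([0,T);\Hs)$, $m>5/2$, be a solution of (\ref{e1})--(\ref{e3}), and
put
\begin{align*}
\alpha(t)&=\frac23\inf_{x\in\T}\lambda_2^+(x,t)-\sup_{x\in\T}|\lambda_2^-(x,t)|,\\
\beta(t)&=\sup_{x\in\T}\lambda_2^+(x,t)-\frac23\inf_{x\in\T}|\lambda_2^-(x,t)| .
\end{align*}
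Then, for every $t\in(0,T)$,
\begin{equation}\label{main}
\|\omega_0\|_{L^2}\exp\left(\int_0^t\alpha(s)\,ds\right)
\le\|\omega(t)\|_{L^2}\le
\|\omega_0\|_{L^2}\exp\left(\int_0^t\beta(s)\,ds\right).
\end{equation}
\end{theorem}
{\bf Remark 2.1} Theorem 2.2 of \cite{cha} is this statement with $1/2$ in
place of $2/3$. Both infima are nonnegative, so (\ref{main}) implies it. The
two versions differ only through the times at which $\lambda_2$ has one strict
sign on the whole box.

\medskip\noindent
{\bf Proof of Theorem 2.2} Fix $t$, and let $M=\max_x\lambda_2(x,t)$ and
$\mu=\beta(t)$. At each point the numbers $a_i=\mu-\lambda_i$ satisfy
$a_1\le a_2\le a_3$ and $a_1+a_2+a_3=3\mu$. We claim that
\begin{equation}\label{amgm}
a_1a_2a_3\le\mu^3 .
\end{equation}

If $M\ge0$, then $\mu=M$, so $a_2,a_3\ge0$. Either $a_1\le0$, and the product
is nonpositive, or all three factors are positive, and (\ref{amgm}) is the
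inequality of arithmetic and geometric means.

If $M<0$, then $\mu=\frac23M$, so $a_2,a_3\ge\mu-M=|\mu|/2$. Hence
$a_1=3\mu-a_2-a_3\le-4|\mu|$, and the product is at most $-|\mu|^3=\mu^3$.

Replacing the eigenvalues by $-\lambda_3\ge-\lambda_2\ge-\lambda_1$ turns
$\beta$ into $-\alpha$, so the claim also gives
$\prod_i(\alpha-\lambda_i)\ge\alpha^3$. Thus the integrand in (\ref{id}) is
nonpositive for $\mu=\beta(t)$ and nonnegative for $\mu=\alpha(t)$. Therefore
$$
\alpha(t)\|\omega\|_{L^2}^2\le\frac12\frac{d}{dt}\|\omega\|_{L^2}^2
\le\beta(t)\|\omega\|_{L^2}^2 .
$$
The functions $\alpha$ and $\beta$ are continuous, and Gronwall's lemma gives
(\ref{main}). $\square$

\medskip
The other two results of \cite[Section 2]{cha} follow at once.

\begin{cor}\label{c1}
If $\limsup_{t\to T_*}\|\omega(t)\|_{L^2}=\infty$ for a solution on $[0,T_*)$,
then $\int_0^{T_*}\|\lambda_2^+(t)\|_{L^\infty}dt=\infty$.
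\end{cor}
{\bf Proof.} Use $\beta(t)\le\|\lambda_2^+(t)\|_{L^\infty}$ in (\ref{main}).
$\square$

\begin{cor}\label{c2}
Every solution satisfies $\|\omega\|_{L^2}^2=2\|S\|_{L^2}^2$ and
\begin{equation}\label{spec}
\frac{d}{dt}\intt(\lambda_1^2+\lambda_2^2+\lambda_3^2)\,dx
=-4\intt\lambda_1\lambda_2\lambda_3\,dx .
\end{equation}
\end{cor}
{\bf Proof.} Since the eigenvalues have sum zero, the integrand in (\ref{id})
equals $-\frac{\mu}{2}|S|^2-\lambda_1\lambda_2\lambda_3$. The left side of
(\ref{id}) does not depend on $\mu$, so the coefficient
$\|\omega\|_{L^2}^2-2\|S\|_{L^2}^2$ of $\mu$ on the right vanishes. What
remains is (\ref{spec}). $\square$

\medskip\noindent
{\bf Remark 2.2} As this proof shows, the two relations (\ref{bet}) are the
coefficients of the single polynomial identity behind (\ref{id}). The
simplification comes from not expanding that polynomial. The quantities $|S|^2$
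and $\det S$, the conversion between the norms of $S$ and $\omega$, and the
separate estimates of the regions $\{\lambda_2>0\}$ and $\{\lambda_2<0\}$ then
never arise. The $L^q$ criteria of \cite{np1,mil1} with $q<\infty$ are not
given by this choice of a constant $\mu$.

\medskip\noindent
{\bf Remark 2.3} Equality holds in (\ref{amgm}) for the eigenvalues
$(3,-\frac32,-\frac32)$ and $\mu=-1$. So $2/3$ is the best constant in the
pointwise inequality. We do not claim that it is optimal in (\ref{main}).

\section{Initial data with a middle eigenvalue of fixed sign}

Following \cite{cha}, let $\mathcal A_+$ and $\mathcal A_-$ be the sets of
fields in $\Hs$ whose middle eigenvalue is everywhere positive and everywhere
negative, respectively. For $v_0\in\mathcal A_\pm$ let $(0,T(v_0))$ be the
largest initial time interval on which the solution exists and
$\pm\lambda_2\ge0$ throughout $\T$. On this interval one of $\lambda_2^-$,
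$\lambda_2^+$ vanishes identically, and $\omega_0\ne0$ by Corollary \ref{c2}.
Theorem \ref{t2} therefore takes the following form, which contains
\cite[Theorem 3.1]{cha}.

\begin{theorem}
Let $0<t<T(v_0)$.\\
(i) For $v_0\in\mathcal A_+$,
$$
\exp\left(\frac23\int_0^t\inf_{x}\lambda_2\,ds\right)
\le\frac{\|\omega(t)\|_{L^2}}{\|\omega_0\|_{L^2}}
\le\exp\left(\int_0^t\sup_{x}\lambda_2\,ds\right).
$$
(ii) For $v_0\in\mathcal A_-$,
$$
\exp\left(-\int_0^t\sup_{x}|\lambda_2|\,ds\right)
\le\frac{\|\omega(t)\|_{L^2}}{\|\omega_0\|_{L^2}}
\le\exp\left(-\frac23\int_0^t\inf_{x}|\lambda_2|\,ds\right).
$$
\end{theorem}

We finish with the ratio of eigenvalues considered in \cite[Theorem 3.2]{cha}.

\begin{theorem}
Put $\lambda=\lambda_1$ if $v_0\in\mathcal A_+$, and $\lambda=-\lambda_3$ if
$v_0\in\mathcal A_-$. Let $\e=|\lambda_2|/\lambda$ wherever $S\neq0$, and let
$\delta(t)$ be the infimum of $\e$ over the points of $\T\times(0,t)$ at which
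it is defined. There is a constant $C$, depending only on $v_0$ and the box,
such that
\begin{equation}\label{ratio}
\delta(t)<\frac Ct\qquad\text{for all }t\in(0,T(v_0)).
\end{equation}
\end{theorem}
{\bf Remark 3.1} Since $\delta\le1$, we have
$\delta\le\sqrt\delta<\sqrt{C/t}$, which is the bound stated in \cite{cha}. For
$\mathcal A_-$ the argument given there divides by the helicity of $v_0$. We
follow its outline but use the Poincar\'e inequality at that step, so that zero
helicity is allowed.

\medskip\noindent
{\bf Proof of Theorem 3.2} Let $y(s)=\|S(s)\|_{L^2}$. By Corollary \ref{c2},
$$
\|\nabla v\|_{L^2}^2=\|S\|_{L^2}^2+\tfrac12\|\omega\|_{L^2}^2=2y^2 .
$$
The mean $\bar v$ and the energy are conserved, so
$\|v(s)-\bar v\|_{L^2}=\|v_0-\bar v\|_{L^2}>0$. The Poincar\'e inequality then
gives $y(s)\ge y_*$, where $y_*>0$ depends only on $v_0$ and the box.

Fix $t<T(v_0)$ and write $\delta=\delta(t)$. At points of $\T\times(0,t)$ where
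$S\ne0$, the eigenvalues of $\pm S$ are $\lambda$, $\e\lambda$ and
$-(1+\e)\lambda$, with $\delta\le\e\le1$. Hence $|S|^2\le6\lambda^2$ and
$$
\mp\lambda_1\lambda_2\lambda_3=\e(1+\e)\lambda^3\ge6^{-3/2}\delta|S|^3 .
$$
The resulting inequality is trivially true where $S=0$. By H\"older's
inequality $\intt|S|^3dx\ge|\T|^{-1/2}y^3$, so (\ref{spec}) yields
$\pm y'\ge c\,\delta y^2$ on $(0,t)$, with $c=2\cdot6^{-3/2}|\T|^{-1/2}$.
Dividing by $y^2$ and integrating, we find
$$
c\,\delta t\le\pm\left(\frac1{y(0)}-\frac1{y(t)}\right)<\frac1{y_*},
$$
which is (\ref{ratio}) with $C=1/(cy_*)$. $\square$

\end{document}
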